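\documentclass[10pt,english]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\FF}{k}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Class modules at characters of large type]{Vanishing of Taelman class modules\\ at Dirichlet characters of large type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R58, 11G09, 11M38, 11B68}
\keywords{Class modules, Herbrand-Ribet theorem, Bernoulli-Carlitz numbers, index of irregularity}

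\begin{abstract}
Angl\`es, Pellarin and Tavares Ribeiro described the isotypic components of Taelman's class modules at generic Dirichlet characters of a fixed type. We let the type grow linearly with the degree of a prime conductor $P$. Averaging over $P$, we show that the $P$-part of almost every component vanishes as long as the type is at most $1-\varepsilon$ times its mean value. For smaller types, still linear in the degree, almost every even component is zero and almost every odd component is cyclic. With no restriction on the type, over a field with $p^e$ elements, the average proportion of irregular Bernoulli-Carlitz indices is $O(1/e)$, uniformly in $p$ and in the degree. We do not prove that this proportion tends to zero over a fixed field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\FF$ be a finite field of cardinality $q=p^e$, let $A=\FF[\theta]$, and let $K$ be the fraction field of $A$. By a \emph{prime} we mean a monic irreducible element of $A$, and $\calp_d$ is the set of primes of degree $d$. For $P\in\calp_d$, let $K_P$ be the field generated over $K$ by the $P$-torsion of the Carlitz module. Its Galois group is $(A/PA)^\times$.

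We begin with the classical situation. If $\ell$ is an odd prime number, the theorem of Herbrand and Ribet says that an odd eigenspace of the $\ell$-class group of $\mathbb{Q}(\mu_\ell)$ is non-zero exactly when $\ell$ divides the corresponding Bernoulli number. This is expected to be rare, but little is known. A recent result \cite{CHE} shows that almost all $\ell$ divide none of the $B_{2n}$ with $2n\leq\sqrt{\ell}/(\log \ell)^a$, for any fixed $a>1/2$.

Taelman \cite{TAE1} attached to $K_P$ a finite $A$-module $H_P$ which plays the role of the class group. For $1\leq N\leq q^d-2$, let $H(P,N)$ be its isotypic component at the $N$-th power of the Teichm\"uller character, and let $h(P,N)$ be the dimension of the corresponding eigenspace of $H_P/PH_P$ (see \S\ref{background}). We call $N$ \emph{odd} if $N\equiv1\pmod{q-1}$ and \emph{even} otherwise. Taelman's Herbrand-Ribet Theorem \cite{TAE2} (see also \cite[Theorem 9.16]{APT}) states that, for odd $N\geq2$,
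\begin{equation}\label{HRT}
h(P,N)\neq0\iff \BC_{q^d-N}\equiv0\pmod P,
\end{equation}
where $\BC_n$ is the $n$-th Bernoulli-Carlitz number. The analogue of the Kummer-Vandiver conjecture would assert that $h(P,N)=0$ for even $N$. Angl\`es and Taelman \cite{AT} showed that it is false. In both parities, the question is therefore how often $h(P,N)$ is non-zero.

\subsection{Characters of small type}
The \emph{type} of $N$ is the sum $\ell_q(N)$ of its digits in base $q$. It lies between $1$ and $(q-1)d-1$, and its mean value is $(q-1)d/2$.

Angl\`es, Pellarin and Tavares Ribeiro \cite{APT} used Drinfeld modules over Tate algebras to construct one module which specializes to all the isotypic components of a given type $s$. They asked whether it is pseudo-cyclic, and whether it is pseudo-null in the even case \cite[Questions 9.9 and 9.10]{APT}. Angl\`es and Tavares Ribeiro \cite{ATR} answered both questions affirmatively. These results concern a fixed $s$ and a Zariski open set of characters.

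For a fixed odd $N\geq 2$, Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} proved that $h(P,N)=0$ when $q^d>N$ and $d\geq N(\ell_q(N)-1)/(q-1)$. The work closest to ours is that of Luo and Hu \cite{LH}. They treat simultaneously all the odd $N$ with $o(\log d)$ non-zero digits. When $d$ tends to infinity through prime numbers, they show that one of these indices is irregular for at most a proportion $q^{-d/e+o(d)}$ of $\calp_d$. The number of exponents involved is $\exp(o(\log^2d))$, out of about $q^d$.

\subsection{The main results}
We consider types which are proportional to $d$. In exchange, we obtain statements about almost all pairs $(P,N)$.

\subsubsection{A fixed field of constants}
Our first result covers all the types up to nearly the mean (Theorem \ref{thmA}).

\medskip

{\em Let $0<\varepsilon<1$ and $1\leq s\leq(1-\varepsilon)(q-1)d/2$. The average of $h(P,N)$ over $P\in\calp_d$ and over the exponents $N$ of type $s$ is at most
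$$C\,d^{-\varepsilon/(4\log q)},$$
where $C$ depends only on $q$.}

\medskip

The bound tends to zero as soon as $\varepsilon\log d\to\infty$. One can therefore let $\varepsilon$ tend to zero, and the exponents covered are then $q^{d-o(d)}$ in number.

For smaller types we control the whole module $H(P,N)$ and not only its $P$-part. This extends the conclusions of \cite{ATR} to prime conductors and to types linear in $d$ (Theorem \ref{thmB}).

\medskip

{\em There is an explicit $\mu_q>0$ with the following property. Let $\sigma<\mu_q$, let $d\to\infty$, and let $s\leq\sigma d$. For almost all pairs $(P,N)$ with $P\in\calp_d$ and $N$ of type $s$, the module $H(P,N)$ is zero if $N$ is even and cyclic if $N$ is odd.}

\medskip

For instance $\mu_2=1-1/\sqrt2=0.29\ldots$ and $\mu_3=0.56\ldots$, while the mean type is $d/2$ for $q=2$ and $d$ for $q=3$.

\subsubsection{Large fields of constants}
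When $e$ is large we can remove the restriction on the type. The estimate is uniform in the degree (Theorem \ref{thmC} and Corollary \ref{corBC}).

\medskip

{\em For all $d\geq2$ and every residue class modulo $q-1$, the average of $h(P,N)$ over $P\in\calp_d$ and over all the exponents $N$ in that class is at most $34/e$. For all but a proportion $6/\sqrt e$ of the primes of degree $d$, at most a proportion $6/\sqrt e$ of the Bernoulli-Carlitz indices are irregular.}

\medskip

The first and the third statement have counterparts for the Bernoulli-Goss polynomials, hence for the $p$-part of the divisor class group of $K_P$. We prove these at the same time.

\subsubsection{What is not proved}
The natural goal is to show, for fixed $q$, that $h(P,N)=0$ for almost all $N$ without any condition on the type. We fall short of it. Most exponents have type within $O(\sqrt d)$ of the mean, whereas our first result stops at a distance of order $d/\log d$ below the mean. Also, all our estimates are averages over $P$, and they say nothing about a given prime. In \S\ref{limits} we explain why the method stops there.

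\subsection{The method}
The character attached to $N$ is evaluated at conjugates of a root $\zeta$ of $P$. If we take another conjugate of $\zeta$ as the variable, the digits of $N$ are permuted cyclically. A long run of zero digits can thus be moved to the top, and the exceptional $\zeta$ become roots of a polynomial of small degree. This rotation, in base $q$, is used by Luo and Hu \cite[\S1.2]{LH} for exponents with a bounded number of non-zero digits. That the polynomial is non-zero for odd $N$ is their Theorem 1.1, conjectured in \cite{ANT}. We include a short proof in \S\ref{nonvanishing}.

Our contribution is to apply the rotation to exponents with linearly many digits. We write the polynomial as a minor of the Cartier operator. This treats both parities, counts dimensions, and shows that a run of slightly more than $\log_qd$ zeros is enough. Such a run is present with high probability when the type is below the mean. We also rotate in base $p$ rather than in base $q$, which gives $ed$ rotations instead of $d$ and accounts for the factor $1/e$.

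\section{Notation and background}\label{background}

We use the following notation throughout.

\medskip

\begin{itemize}
\item $\FF^{ac}$: an algebraic closure of $\FF$, and $\FF_d$: its subfield with $q^d$ elements.
\item $A_{+,m}$: the set of monic elements of $A$ of degree $m$.
\item $F[\theta]_{<u}$: the polynomials of degree $<u$ with coefficients in a field $F$.
\item $\overline m$: the least non-negative residue of the integer $m$ modulo $e$.
\item $\caln(d,s)$: the set of $N$ with $1\leq N\leq q^d-2$ and $\ell_q(N)=s$.
\item $\Av_{x\in S}$: the average over a non-empty finite set $S$.
\end{itemize}

\medskip

We always assume that $d\geq2$. At most half of the elements of $\FF_d$ lie in a proper subfield containing $\FF$. Indeed there are $q$ of them if $d\leq3$, and fewer than $2q^{d/2}$ in general. Therefore
\begin{equation}\label{primes}
d\,|\calp_d|\geq q^d/2.
\end{equation}

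\subsection{Class modules of rank one}
Let $F$ be a finite extension of $\FF$. Let $\tau$ be the continuous $F$-algebra endomorphism of $F((\frac1\theta))$ which sends $\theta$ to $\theta^q$. Following \cite{APT}, a non-zero $\alpha\in F[\theta]$ is the parameter of a Drinfeld module $\phi$ with $\phi_\theta=\theta+\alpha\tau$. Its exponential is
$$\exp_\phi=\sum_{i\geq0}D_i^{-1}(\alpha\tau)^i,\qquad D_0=1,\quad D_i=(\theta^{q^i}-\theta)D_{i-1}^q.$$
It satisfies $\exp_\phi\theta=\phi_\theta\exp_\phi$, and it maps every sufficiently small ball around $0$ onto itself. The class module
$$H_\alpha=\frac{F((\frac1\theta))}{F[\theta]+\exp_\phi\bigl(F((\frac1\theta))\bigr)}$$
is thus finite dimensional over $F$. It is an $F[\theta]$-module on which $\theta$ acts through $\phi_\theta$.

\subsection{Isotypic components}
For $N\geq1$, write $N=\sum_jn_jq^j=\sum_ma_mp^m$ for the expansions in base $q$ and in base $p$. With an indeterminate $X$, we set
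\begin{equation}\label{alphaN}
\alpha_N(X)=\prod_j\bigl(X^{q^j}-\theta\bigr)^{n_j}=\prod_m\bigl(X^{p^m}-\theta^{p^{\overline m}}\bigr)^{a_m}.
\end{equation}
This polynomial has degree $N$ in $X$ and degree $\ell_q(N)=\sum_ma_mp^{\overline m}$ in $\theta$.

Let $P\in\calp_d$, let $\zeta\in\FF_d$ be a root of $P$, and let $1\leq N\leq q^d-2$. We denote by $H(P,N)$ the isotypic component of $H_P\otimes_\FF\FF_d$ at the character $b\mapsto b(\zeta)^N$ of $(A/PA)^\times$. The only property of $H_P$ that we need is \cite[Lemma 9.1]{APT}, which gives an isomorphism of $\FF_d[\theta]$-modules
\begin{equation}\label{iso}
H(P,N)\cong H_{\alpha_N(\zeta)}\qquad(F=\FF_d).
\end{equation}
Since $(H_P\otimes_\FF\FF_d)/(\theta-\zeta)\cong H_P/PH_P$, we have
$$h(P,N)=\dim_{\FF_d}\frac{H(P,N)}{(\theta-\zeta)H(P,N)}.$$
This number does not depend on the choice of $\zeta$.

\begin{Definition}
The pair $(P,N)$ is \emph{defective} if $N$ is even and $H(P,N)\neq0$, or if $N$ is odd and $H(P,N)$ is not a cyclic $\FF_d[\theta]$-module.
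\end{Definition}

By Galois conjugation, this property does not depend on $\zeta$ either.

\subsection{Bernoulli-Goss polynomials}
For $N\geq1$ let $S_m(N)=\sum_{a\in A_{+,m}}a^N$. By \cite[Lemma 4]{AP},
\begin{equation}\label{vanishing}
S_m(N)=0\quad\text{if }m(q-1)>\ell_q(N).
\end{equation}
We set $\beta(N)=\sum_mS_m(N)$ if $q-1$ does not divide $N$, and $\beta(N)=-\sum_mmS_m(N)$ otherwise. At $\theta=0$, the sum $S_m(N)$ vanishes for $m\geq2$. The sum $S_1(N)$ takes the value $-1$ there if $q-1$ divides $N$, and $0$ if not. Hence $\beta(N)$ has constant term $1$, and in particular it is non-zero.

Let $1\leq N\leq q^d-2$. Goss and Sinnott \cite{GS} proved that $P$ divides $\beta(N)$ if and only if the $p$-part of the group of degree zero divisor classes of $K_P$ has a non-zero component at the character $b\mapsto b(\zeta)^{-N}$. We write $b(P,N)=1$ if $P$ divides $\beta(N)$, and $b(P,N)=0$ otherwise.

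\section{Class modules and the Cartier operator}\label{cartier}

Let $F$ be any field containing $\FF$. Let $\psi$ be the $F$-linear endomorphism of $F[\theta]$ which sends $\theta^{qj+q-1}$ to $\theta^j$ and all the other monomials to $0$. For $\alpha\in F[\theta]\setminus\{0\}$ and $\xi\in F$, we set
$$T_\alpha(f)=\theta f+\psi(\alpha f),\qquad W(\alpha,\xi)=\{f\in F[\theta];\ T_\alpha(f)=\xi f\}.$$
The use of this operator to describe the dual of a class module goes back to \cite{TAE2}.

\begin{lemma}\label{duality}
If $F$ is finite, then $W(\alpha,\xi)$ is dual to $H_\alpha/(\theta-\xi)H_\alpha$.
\end{lemma}

\begin{proof}
Multiplication by $\theta-\xi$ is bijective on $F((\frac1\theta))$, and $\exp_\phi(\theta-\xi)=(\phi_\theta-\xi)\exp_\phi$. So the image of $\phi_\theta-\xi$ contains the image of $\exp_\phi$, which is open. Hence $H_\alpha/(\theta-\xi)H_\alpha$ is the cokernel of $\phi_\theta-\xi$ on $F((\frac1\theta))/F[\theta]$, and all the linear forms on this cokernel are continuous.

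Let $\langle y,f\rangle$ be the coefficient of $\theta^{-1}$ in $yf$. This pairing identifies $F[\theta]$ with the continuous dual of $F((\frac1\theta))/F[\theta]$. On monomials we see that $\langle\tau y,f\rangle=\langle y,\psi f\rangle$. The transpose of $\phi_\theta$ is therefore $T_\alpha$.
\end{proof}

Let $s$ be the degree of $\alpha$. As in \cite{APT}, we put
$$u=\max\left\{0,\left\lfloor\frac{s-q}{q-1}\right\rfloor\right\}.$$

\begin{lemma}\label{degrees}
The following properties hold.
\begin{enumerate}
\item A non-zero $f\in W(\alpha,\xi)$ satisfies $(q-1)\deg f\leq s-2q+1$. In particular $W(\alpha,\xi)\subset F[\theta]_{<u}$.
\item $T_\alpha$ maps $F[\theta]_{<u}$ into $F[\theta]_{<u+1}$.
\item If $s\equiv1\pmod{q-1}$ and $\alpha$ has leading coefficient $(-1)^s$, then $T_\alpha$ maps $F[\theta]_{<u}$ into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\theta^j$ occurs in $\psi(\alpha f)$, then $qj+q-1\leq s+\deg f$. For $f\in W(\alpha,\xi)$ we can take $j=\deg f+1$, which gives (1).

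For the rest we may assume $u\geq1$. Since $s\leq(q-1)u+2q-2$, the same inequality gives $j\leq u$ when $\deg f<u$. This proves (2). In the situation of (3), we have $s+u-1=qu+q-1$ and $(-1)^s=-1$ in $F$. So $\psi(\alpha\theta^{u-1})$ has leading term $-\theta^u$, while $\psi(\alpha\theta^i)$ has degree $<u$ for $i<u-1$.
\end{proof}

\begin{lemma}\label{trivial}
If $W((-\theta)^s,\xi)$ contains a non-zero element $f$, then $s\equiv1\pmod{q-1}$ and $f$ is a scalar multiple of $\theta^{u-1}$.
\end{lemma}

\begin{proof}
Let $m$ be the order of $f$ at $\theta=0$. The polynomial $\psi(\theta^sf)=\pm(\xi-\theta)f$ contains a monomial $\theta^j$ with $j\leq m+1$, and we must have $qj+q-1\geq s+m$. Together with Lemma \ref{degrees}, this gives
$$(q-1)m\geq s-2q+1\geq(q-1)\deg f.$$
Both inequalities are therefore equalities, and the Lemma follows.
\end{proof}

\section{Non-vanishing in generic characteristic}\label{nonvanishing}

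In this section $F=\FF(X)$. For odd $N$, the next Proposition is a reformulation of \cite[Theorem 1.1]{LH}. The idea of grouping the digits in blocks also comes from that paper. Luo and Hu use it to compute a characteristic polynomial, and here we apply it directly to an eigenvector.

\begin{proposition}\label{generic}
For all $N\geq1$ and $j\geq0$, we have $W(\alpha_N(X),X^{p^j})=0$.
\end{proposition}

\begin{proof}
Put $s=\ell_q(N)$ and $\xi=X^{p^j}$. Suppose that $f$ is a non-zero element of this space. We may assume that $f$ lies in $\FF[X][\theta]$ and is not divisible by $X$. Setting $X=0$ and using Lemma \ref{trivial}, we find that $s=(q-1)u+q$ and that $f$ is congruent modulo $X$ to a non-zero multiple of $\theta^{u-1}$.

\medskip

\noindent\emph{Change of variable.} Let $v$ be the $X$-adic valuation, extended to an algebraic closure of $\FF((X))$. Put $x=1/\theta$ and $G_0=\theta^{1-u}f$. This is a polynomial in $x$, by Lemma \ref{degrees}. After dividing by an element of valuation $0$, we have $G_0(0)=1$ and $G_0\equiv1\pmod X$.

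Let $\Lambda$ be the $F$-linear operator on $F[x,x^{-1}]$ which sends $x^{pn}$ to $x^n$ and the other monomials to $0$. We have $\theta\psi(g)=\Lambda^e(\theta g)$ for $g\in F[\theta]$, and $\Lambda(g_1(x^p)g_2)=g_1\Lambda(g_2)$. By \eqref{alphaN},
$$\alpha_N(X)=-\theta^s\prod_{i=0}^{e-1}c_i(x^{p^i}),\qquad\text{where}\quad c_i(x)=\prod_{\overline m=i}\bigl(1-X^{p^m}x\bigr)^{a_m}.$$
Define $G_{i+1}=\Lambda(c_iG_i)$ for $0\leq i<e$. Since $s+u=q(u+1)$, the equation satisfied by $f$ becomes
\begin{equation}\label{cycle}
G_e=(1-\xi x)G_0.
\end{equation}

The \emph{slopes} of a polynomial $\prod_n(1-y_nx)$, with $y_n\neq 0$, are the numbers $v(y_n)$, counted with multiplicity. Each $G_i$ has constant term $1$ and is congruent to $1$ modulo $X$, so its slopes are positive. We call a real number \emph{bad} if, for some $i$, it is a multiple slope of $G_i$, or it is both a slope of $G_i$ and a power of $p$. By \eqref{cycle}, the number $v(\xi)=p^j$ is bad. Let $w$ be the least bad number. The slopes of $G_0$ occur among those of $G_e$, so $w$ is bad for some $G_i$ with $1\leq i\leq e$.

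\medskip

\noindent\emph{The slopes up to $w$.} Fix $i$ with $0\leq i<e$ and write $c_iG_i=\prod_n(1-y_nx)$. Let $w_1\leq w_2\leq\cdots$ be its slopes, completed by infinitely many terms $+\infty$.

Let $w'<w$. If $w'$ is a power of $p$, the $y_n$ of valuation $w'$ all come from $c_i$. If it is not, there is at most one of them. In both cases they are equal to each other, and their number is at most $p-1$. The binomial coefficients $\binom ab$ with $0\leq b\leq a\leq p-1$ are prime to $p$. It follows that, when $w_n<w$, the coefficient of $x^n$ in $c_iG_i$ has valuation exactly $w_1+\cdots+w_n$. For every $n$, its valuation is at least this sum.

We cut the sequence $(w_n)$ into consecutive blocks of length $p$, with sums
$$\sigma_n=w_{p(n-1)+1}+\cdots+w_{pn}.$$
Let $r\geq0$ be the number of blocks all of whose terms are $<w$. The coefficient of $x^n$ in $G_{i+1}$ has valuation at least $\sigma_1+\cdots+\sigma_n$, with equality for $n\leq r$. Since $(\sigma_n)$ is non-decreasing, the first $r$ slopes of $G_{i+1}$ are $\sigma_1,\ldots,\sigma_r$, and the others are at least $\sigma_{r+1}>w$. Moreover $\sigma_1<\cdots<\sigma_r$, because no value $<w$ is repeated $p$ times.

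Thus every slope $\leq w$ of $G_{i+1}$ is simple, and it is the sum of a block of $p$ slopes $<w$ of $c_iG_i$. In particular $w$ is not a multiple slope of any $G_i$, so it is a power of $p$.

\medskip

\noindent\emph{Conclusion.} We form a finite weighted graph with two kinds of vertices. For each $m$ there are $a_m$ \emph{digits} of weight $p^m$. For each $1\leq i\leq e$ and each slope $\sigma\leq w$ of $G_i$ there is one \emph{node} $(i,\sigma)$ of weight $\sigma$. We regard the slopes $<w$ of $c_iG_i$ as vertices. Those of $c_i$ are digits with $\overline m=i$, and those of $G_i$ are nodes. For $i=0$ we use the nodes $(e,\sigma)$, as \eqref{cycle} allows. A vertex then occurs at most once in the $e$ lists of slopes taken together.

The children of a node $(i+1,\sigma)$ are, by definition, the $p$ vertices of the block with sum $\sigma$. Each vertex has at most one parent, and each child has smaller weight than its parent. The descendants of a node of weight $w$ therefore form a tree. Its leaves are distinct digits, there are at least two of them, and their weights add up to $w$. Hence
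$$w=\sum_ma'_mp^m,\qquad 0\leq a'_m\leq a_m\leq p-1,\qquad\sum_ma'_m\geq2.$$
By the uniqueness of the expansion in base $p$, the number $w$ is not a power of $p$. This is a contradiction.
\end{proof}

\section{Evaluation at Dirichlet characters of prime conductor}\label{evaluation}

Let $1\leq N\leq q^d-2$. For $0\leq\nu<ed$, let $N_\nu$ be the least positive residue of $p^\nu N$ modulo $q^d-1$. Its $ed$ digits in base $p$ are those of $N$, shifted cyclically by $\nu$ places.

\begin{Definition}
We set
$$\kappa(N)=q^{-d}\min_{0\leq\nu<ed}\max\{N_\nu,p^\nu\}\in(0,1).$$
\end{Definition}

\begin{proposition}\label{key}
The following properties hold.
\begin{enumerate}
\item $\Av_{P\in\calp_d}h(P,N)\leq2(d-1)\kappa(N)$.
\item $\Av_{P\in\calp_d}b(P,N)\leq2(d-1)\kappa(N)$.
\item The proportion of $P\in\calp_d$ such that $(P,N)$ is defective is at most $2d^2\kappa(N)$.
\end{enumerate}
\end{proposition}

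\begin{proof}
Let $s=\ell_q(N)$, and let $u$ be as in \S\ref{cartier}. We have $u\leq\lfloor s/(q-1)\rfloor\leq d-1$. We choose $\nu$ which realizes the minimum in $\kappa(N)$. For $0\leq m<ed$, let $m'$ be the least non-negative residue of $m+\nu$ modulo $ed$. We put
$$\widetilde\alpha(X)=\prod_{m=0}^{ed-1}\bigl(X^{p^{m'}}-\theta^{p^{\overline m}}\bigr)^{a_m}.$$
This polynomial has degree $N_\nu$ in $X$, and its leading term in $\theta$ is $(-\theta)^s$. Moreover
\begin{equation}\label{rotation}
\widetilde\alpha(\eta)=\alpha_N(\eta^{p^\nu})\qquad(\eta\in\FF_d).
\end{equation}
Choose $c\geq0$ with $c+\nu\equiv0\pmod e$, and put $N'=p^cN_\nu$. Since $m'+c\equiv m\pmod e$, formula \eqref{alphaN} gives
\begin{equation}\label{lift}
\widetilde\alpha(X^{p^c})=\alpha_{N'}(X),\qquad\ell_q(N')=s.
\end{equation}
If $u=0$, then $H(P,N)=0$ by Lemmas \ref{duality} and \ref{degrees}, applied over the finite extensions of $\FF_d$. So in (1) and (3) we may assume that $u\geq1$.

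\medskip

\noindent(1). By \eqref{lift} and Proposition \ref{generic}, we have $W(\widetilde\alpha(X^{p^c}),X^{p^{c+\nu}})=0$. Hence $W(\widetilde\alpha(X),X^{p^\nu})=0$. Consider the matrix of $T_{\widetilde\alpha}-X^{p^\nu}$ on the polynomials of degree $<u$. By Lemma \ref{degrees} it has $u+1$ rows and $u$ columns. Its entries are polynomials in $X$ of degree at most $\kappa(N)q^d$. It has a non-zero minor $D(X)$ of size $u$, and $\deg D\leq u\kappa(N)q^d$.

For $\eta\in\FF_d$, the order of $D$ at $\eta$ is at least the dimension of the kernel of the matrix at $X=\eta$. By \eqref{rotation}, this kernel is $W(\alpha_N(\zeta),\zeta)$ with $\zeta=\eta^{p^\nu}$. If $\zeta$ is one of the $d$ roots of $P\in\calp_d$, its dimension is $h(P,N)$, by \eqref{iso} and Lemma \ref{duality}. Since $\eta\mapsto\zeta$ is a bijection of $\FF_d$, we get
$$d\sum_{P\in\calp_d}h(P,N)\leq u\kappa(N)q^d.$$
We conclude by \eqref{primes}.

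\medskip

\noindent(2). For all $a\in A$ we have $a^{N_\nu}\equiv a^{p^\nu N}\pmod P$. Also, $q-1$ divides $N_\nu$ if and only if it divides $N$. Thus $\beta(N_\nu)\equiv\beta(N)^{p^\nu}\pmod P$. By \eqref{vanishing} and \eqref{lift}, the sum $S_m(N_\nu)^{p^c}=S_m(N')$ vanishes for $m\geq d$. The non-zero polynomial $\beta(N_\nu)$ therefore has degree at most $(d-1)N_\nu$, and we conclude again by \eqref{primes}.

\medskip

\noindent(3). For $f$ of degree $<u$, let $T_0(f)$ be $T_{\widetilde\alpha}(f)$ with the term in $\theta^u$ removed. We define a linear form $\rho$ as follows. If $N$ is even, $\rho(f)$ is the coefficient of $\theta^u$ in $T_{\widetilde\alpha}(f)$. If $N$ is odd, $\rho(f)$ is the coefficient of $\theta^{u-1}$ in $f$. We put
$$R(X)=\det(\rho,\rho T_0,\ldots,\rho T_0^{u-1}),$$
so that $\deg R\leq(1+\cdots+u)N_\nu\leq d^2\kappa(N)q^d$. The common kernel of these $u$ forms is the largest $T_0$-stable subspace of $\ker\rho$. Hence $R(\eta)=0$ if and only if, at $X=\eta$, the operator $T_0$ has an eigenvector over $\FF^{ac}$ which lies in $\ker\rho$.

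If $N$ is even, the eigenvectors of $T_0$ in $\ker\rho$ are the non-zero elements of the spaces $W(\widetilde\alpha(\eta),\xi)$ with $\xi\in\FF^{ac}$. If $N$ is odd, these spaces are the eigenspaces of $T_0$, by Lemma \ref{degrees}(3). Since $\widetilde\alpha(0)=(-\theta)^s$, Lemma \ref{trivial} shows that $R(0)\neq0$ in both cases.

Now let $(P,N)$ be defective, and let $\eta^{p^\nu}$ be a root of $P$. We apply Lemma \ref{duality} over a finite extension of $\FF_d$ which contains the eigenvalues of $\theta$ on $H(P,N)$. Some $W(\widetilde\alpha(\eta),\xi)$ has dimension at least $1$ if $N$ is even, and at least $2$ if $N$ is odd. In both cases $R(\eta)=0$. So there are at most $(\deg R)/d$ such primes, and \eqref{primes} gives the result.
\end{proof}

\subsection{An example}
Let $q=2$ and $N=7$, so that $s=3$ and $u=1$. Then $T_{\alpha_7(X)}(1)=X^3+X^5+X^6$. Hence, for $d\geq4$, we have $h(P,7)\neq0$ if and only if $P$ divides
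$$\theta^6+\theta^5+\theta^3+\theta=(\theta^2+\theta)(\theta^4+\theta+1).$$
This agrees with \eqref{HRT} and with the divisibility of $\BC_9$ by $\theta^4+\theta+1$ recorded in \cite{TAE2}.

\section{Runs of zero digits}\label{digits}

It remains to estimate the average of $\kappa(N)$. Let $g(N)$ be the length of the longest run of zeros in the sequence $n_1,\ldots,n_{d-1}$ of digits of $N$ in base $q$. The digit $n_0$ is left out. If such a run ends at $n_j$, the shift $\nu=e(d-1-j)$ moves it to the top. Then $N_\nu<q^{d-g(N)}$. Since $j\geq g(N)$, we also have $p^\nu<q^{d-g(N)}$. Thus
\begin{equation}\label{gap}
\kappa(N)\leq q^{-g(N)}.
\end{equation}

\subsection{Exponents of a given type}
For $0\leq s\leq(q-1)d$, let $\Phi(s)$ be the average of $q^{-g}$ over the strings $(n_0,\ldots,n_{d-1})$ of digits with sum $s$. The next Lemma is a case of a theorem of Efron \cite{EFR}.

\begin{lemma}\label{monotone}
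The function $\Phi$ is non-decreasing.
\end{lemma}

\begin{proof}
The function $q^{-g}$ is non-decreasing in each digit. So it suffices to couple the uniform laws on the strings with sums $s$ and $s+1$ in such a way that the second string dominates the first, digit by digit. We use induction on the length, the case of length one being clear.

Let $\gamma(t)$ be the coefficient of $x^t$ in $(1+x+\cdots+x^{q-1})^{d-1}$. This sequence is log-concave and has no internal zeros. The last digits $n,n'$ of the two strings have laws proportional to $\gamma(s-n)$ and to $\gamma(s+1-n')$. By log-concavity, $n'$ stochastically dominates $n$. The remaining sums $s-n$ and $s+1-n'$ have laws proportional to the restrictions of $\gamma$ to $[s-q+1,s]$ and to $[s-q+2,s+1]$. Hence $n+1$ stochastically dominates $n'$. The coupling by quantiles therefore satisfies $n\leq n'\leq n+1$. The second remaining sum exceeds the first by $0$ or $1$, and we conclude by induction.
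\end{proof}

For $0<x\leq1$ we put
$$Z(x)=1+x+\cdots+x^{q-1},\qquad\mu(x)=\frac{xZ'(x)}{Z(x)},\qquad\lambda(x)=\frac{\log q}{\log Z(x)}.$$
Let $\PP_x$ be the law under which the $d$ digits are independent and take the value $i$ with probability $x^i/Z(x)$. Let $\EE_x$ be the corresponding expectation. A digit has mean $\mu(x)$ and variance at most $(q-1)^2/4$. As $x$ goes from $0$ to $1$, the function $\mu$ increases from $0$ to $(q-1)/2$, and $\lambda$ decreases from $+\infty$ to $1$.

\begin{proposition}\label{typeaverage}
Let $s\geq1$. Assume either that $s\leq\mu(x)d-(q-1)\sqrt d/2$, or that $x=1$ and $s\leq(q-1)d/2$. Then
$$\Av_{N\in\caln(d,s)}\kappa(N)\leq C(q,x)\,d^{-\lambda(x)},$$
where $C(q,x)$ is bounded for $x$ in a compact subset of $(0,1]$.
\end{proposition}

\begin{proof}
Under $\PP_x$, the sum of the digits is at least $s$ with probability at least $1/2$. This follows from Cantelli's inequality in the first case, and from symmetry in the second. Conditionally on this sum, the law $\PP_x$ is uniform. By \eqref{gap} and Lemma \ref{monotone}, the average to be estimated is at most $\Phi(s)\leq2\EE_x(q^{-g})$.

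Put $\pi=1/Z(x)$ and $\lambda=\lambda(x)$, so that $\pi^\lambda=1/q$. Fix $L\geq1$, and let $r_j$ be the probability that $j$ independent digits contain no run of $L$ zeros. For $j>L$ we have
$$r_{j-1}-r_j=(1-\pi)\pi^Lr_{j-L-1}\geq(1-\pi)\pi^Lr_{j-1}.$$
The inequality between the outer terms also holds for $j=L$. Put $y=(1-\pi)d/2$. For $L\leq d/2$ we obtain
$$\PP_x(g<L)=r_{d-1}\leq\exp\bigl(-(d-L)(1-\pi)\pi^L\bigr)\leq\exp(-y\pi^L).$$
Next, we have $q^{-g}=(q-1)\sum_{L>g}q^{-L}$ and
$$(q-1)q^{-L}\exp(-y\pi^L)\leq q\int_{\pi^{L+1}}^{\pi^L}\lambda t^{\lambda-1}\exp(-yt)\,dt.$$
Summing over $L\leq d/2$, and bounding the other terms trivially, we find
$$\EE_x(q^{-g})\leq q\,\Gamma(\lambda+1)\,y^{-\lambda}+q^{1-d/2}.$$
The Proposition follows.
\end{proof}

\subsection{All the exponents in a residue class}

\begin{proposition}\label{classaverage}
Let $\caln$ be the set of all $N$ with $1\leq N\leq q^d-2$ in a given class modulo $q-1$. Then
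$$\Av_{N\in\caln}\kappa(N)\leq\frac{17}{e(d-1)}.$$
\end{proposition}

\begin{proof}
Put $M=e(d-1)$. Since $\kappa<1$, we may assume that $M\geq8$. Consider the $M$ digits $a_{ed-1},\ldots,a_e$ of $N$ in base $p$. The set $\caln$ has at least $q^{d-1}$ elements, and at most two of them share these digits. So an event which depends only on these digits has probability in $\caln$ at most twice its probability for independent uniform digits.

Let $L\geq1$ and $1\leq b\leq p-1$. By a \emph{window} we mean $L$ consecutive digits among these $M$ which, read from the top, are $0,\ldots,0,a$ with $1\leq a\leq b$. Moving a window to the top shows that $\kappa(N)\leq(b+1)p^{-L}$. Two windows cannot overlap. Hence, if $r_j$ is the probability that $j$ independent uniform digits contain no window, we have
$$r_{j-1}-r_j=bp^{-L}r_{j-L}\geq bp^{-L}r_{j-1}\qquad(j\geq L).$$
Therefore $r_M\leq\exp(-(M-L+1)bp^{-L})$.

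Let $1/M\leq t<1$. We choose $L$ and $b$ so that $(b+1)p^{-L}$ is as large as possible subject to being at most $t$. The next number of this form is $(b+2)p^{-L}$ if $b<p-1$, and $2p^{1-L}$ if $b=p-1$. In both cases $t<4bp^{-L}$ and $t<2p^{1-L}$. The second inequality gives $L-1<\log_2(2M)\leq M/2$. So the proportion of $N\in\caln$ with $\kappa(N)>t$ is at most $2\exp(-Mt/8)$. Integrating over $t$, we obtain the bound $1/M+16/M$.
\end{proof}

\section{The frequency of irregular pairs}\label{results}

\subsection{Types below the mean}

\begin{theorem}\label{thmA}
There is a constant $C$, depending only on $q$, with the following property. If $0<\varepsilon<1$ and $1\leq s\leq(1-\varepsilon)(q-1)d/2$, then
$$\Av_{P\in\calp_d}\ \Av_{N\in\caln(d,s)}\bigl(h(P,N)+b(P,N)\bigr)\leq C\,d^{-\varepsilon/(4\log q)}.$$
\end{theorem}

\begin{proof}
By Propositions \ref{key} and \ref{typeaverage}, the left-hand side is at most $4C(q,x)d^{1-\lambda(x)}$ for every $x$ allowed in Proposition \ref{typeaverage}.

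Suppose first that $\varepsilon<2/\sqrt d$. Then $d^{-\varepsilon/(4\log q)}$ is bounded below by a positive constant, and we take $x=1$.

Suppose now that $\varepsilon\geq2/\sqrt d$. We choose $x$ with $\mu(x)=(1-\varepsilon/2)(q-1)/2$. Then
$$\mu(x)d-s\geq\varepsilon(q-1)d/4\geq(q-1)\sqrt d/2.$$
Since $\mu(x)\geq(q-1)/4$, the number $x$ stays in a compact subset of $(0,1]$. The derivative of $\mu$ with respect to $\log x$ is the variance of a digit, which is at most $(q-1)^2/4$. Hence $\log(1/x)\geq\varepsilon/(q-1)$. The derivative of $\log Z$ with respect to $\log x$ is $\mu$, which is at least $(q-1)/4$ on $[x,1]$. Hence $\log q-\log Z(x)\geq\varepsilon/4$, and $\lambda(x)-1\geq\varepsilon/(4\log q)$.
\end{proof}

Let $x_q\in(0,1)$ be the solution of $Z(x_q)=\sqrt q$, and put $\mu_q=\mu(x_q)$.

\begin{theorem}\label{thmB}
Let $0<\sigma<\mu_q$. There are constants $C,\delta>0$, depending only on $q$ and $\sigma$, such that for $1\leq s\leq\sigma d$ the proportion of defective pairs in $\calp_d\times\caln(d,s)$ is at most $Cd^{-\delta}$.
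\end{theorem}

\begin{proof}
We choose $x<x_q$ with $\mu(x)>\sigma$. Then $\delta=\lambda(x)-2$ is positive, and Proposition \ref{typeaverage} applies for all large $d$. It remains to use Proposition \ref{key}(3).
\end{proof}

\subsection{All the types}

\begin{theorem}\label{thmC}
Let $q=p^e$ and $d\geq2$. Let $\caln$ be the set of all $N$ with $1\leq N\leq q^d-2$ in a given class modulo $q-1$. Then
$$\Av_{P\in\calp_d}\ \Av_{N\in\caln}h(P,N)\leq\frac{34}{e}\qquad\text{and}\qquad\Av_{P\in\calp_d}\ \Av_{N\in\caln}b(P,N)\leq\frac{34}{e}.$$
\end{theorem}

\begin{proof}
We combine Propositions \ref{key} and \ref{classaverage}. The factors $d-1$ cancel.
\end{proof}

\begin{corollary}\label{corBC}
For $P\in\calp_d$, let $\iota(P)$ be the proportion of indices $n$ with $\BC_n\equiv0\pmod P$, among the multiples of $q-1$ such that $2\leq n\leq q^d-2$. Then $\Av_{P\in\calp_d}\iota(P)\leq36/e$. In particular, $\iota(P)\leq6/\sqrt e$ for all but a proportion $6/\sqrt e$ of $\calp_d$.
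\end{corollary}

\begin{proof}
We may assume that $e>36$. Let $\caln$ be the class of the odd exponents, so that $|\caln|\geq q$. By \eqref{HRT}, the indices $n$ correspond to the elements $N=q^d-n$ of $\caln\setminus\{1\}$. Since $|\caln|/(|\caln|-1)\leq36/34$, the first assertion follows from Theorem \ref{thmC}. The second follows from Markov's inequality.
\end{proof}

\section{The mean type}\label{limits}

For each $\nu$, the map $N\mapsto N_\nu$ permutes the integers from $1$ to $q^d-2$. The proportion of exponents with $\kappa(N)\leq t$ is therefore at most $2edt$. In particular $d\kappa(N)\geq1/(4e)$ for at least half of the exponents. So Proposition \ref{classaverage} has the correct order of magnitude, and for fixed $q$ Proposition \ref{key} cannot give a bound which tends to zero on average over all $N$. The following question remains open.

\begin{question}
For fixed $q$, does $\Av_{P\in\calp_d}\iota(P)$ tend to zero as $d$ tends to infinity?
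\end{question}

For a typical exponent, the polynomial $D(X)$ in the proof of Proposition \ref{key} has degree $O(q^d)$. To answer the question along these lines, one would have to show that it usually has only $o(q^d)$ roots in $\FF_d$. We have used no information on its roots beyond the bound on its degree.

\end{document}
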